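\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{maincorollary}[maintheorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{example}[lemma]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\F}{\mathbb F}
\newcommand{\ZZ}{\mathcal Z}
\newcommand{\U}{\mathcal U}
\newcommand{\Ma}{\operatorname{M}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Hom}{\operatorname{Hom}}
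\newcommand{\Cen}{\operatorname{Cen}}
\newcommand{\cd}{\operatorname{cd}}
\newcommand{\Mexc}{\ensuremath{(\mathrm{M}_{\mathrm{exc}})}}
\newcommand{\Mhyp}{\ensuremath{(\mathrm{M}_{\mathrm{hyp}})}}

\begin{document}
\title[Group algebras of real rank one]{Group algebras of real rank one: classification and virtual structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the finite groups $G$ for which every simple component of $\R G$ has reduced degree at most $2$. They form three explicit families, apart from finitely many $2$-groups and their direct products with elementary abelian $2$-groups. This class properly contains the groups whose rational group algebra has only exceptional matrix components, which Corveleyn, Janssens and Temmerman classified in the non-nilpotent case. We extend their classification to nilpotent groups, up to the same finite set, and obtain a new instance of Kleinert's virtual structure problem.
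\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $G$ be a finite group, with Wedderburn--Artin decomposition
\[
\Q G\cong \Ma_{n_1}(D_1)\times\cdots\times\Ma_{n_\ell}(D_\ell).
\]
Up to commensurability, the unit group $\U(\Z G)$ is the product of a free abelian group and one arithmetic group for each simple factor. Prescribing the factors therefore prescribes the geometry of $\U(\Z G)$, and one would like to know which groups $G$ remain.

A matrix algebra is \emph{exceptional} if it is $\Ma_2(D)$, where $D$ is $\Q$, an imaginary quadratic field or a definite quaternion algebra over $\Q$. Corveleyn, Janssens and Temmerman \cite{CJT1,CJT2} study the property
\[
\Mexc\qquad\text{every simple component $\Ma_n(D)$ of $\Q G$ with $n\ge2$ is exceptional.}
\]
In \cite[Theorem B]{CJT2} they classify the \emph{non-nilpotent} groups with \Mexc. This paper drops the assumption of non-nilpotency and replaces \Mexc{} by the weaker property
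\[
\Mhyp\qquad\text{every simple component $\Ma_n(D)$ of $\R G$ has $n\le2$.}
\]
The name refers to the hyperbolic spaces of dimension $2$, $3$ and $5$, which are the symmetric spaces of $\SL_2(\R)$, $\SL_2(\C)$ and $\SL_2(\HH)$. Property \Mhyp{} puts no bound on the centres of the components of $\Q G$, and allows matrix components for groups of order divisible by any prime.

\subsection*{The classification for components of real rank one}
Two definitions are needed to state the results.

\begin{definition}\label{def:Gamma}
Let $B$ be a finite abelian group, $z\in B$ an involution and $\sigma\colon B\to\langle z\rangle$ a surjective homomorphism with $\sigma(z)=1$. Let $c,w\in B$ satisfy $\sigma(c)=1$ and $\sigma(w)=w^2$. We put
\[
\Gamma(B,\sigma,c,w):=\langle B,u,y\mid b^u=b^{-1},\ b^y=b\sigma(b)\ (b\in B),\ u^2=z,\ y^2=c,\ (uy)^2=w\rangle .
\]
\end{definition}

This group has order $4|B|$, see Section \ref{subsec:families}.

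\begin{definition}
A group is \emph{small} if it is isomorphic to $P\times C_2^m$, where $m\ge0$ and $P$ is a $2$-group generated by at most five elements, with $[P:\ZZ(P)]\le2^6$ and $|P|\le2^{15}$.
\end{definition}

\begin{maintheorem}[Proposition \ref{prop:suff}, Theorems \ref{thm:non2} and \ref{thm:2groups}]\label{thA}
The following finite groups $G$ have \Mhyp:
\begin{enumerate}[\upshape(I)]
\item those with an abelian subgroup of index at most $2$, or with $[G:\ZZ(G)]=8$;
\item those with a subgroup of index $2$ isomorphic to $Q_8\times C_2^m$, for some $m\ge0$;
\item the groups $\Gamma(B,\sigma,c,w)$.
\end{enumerate}
Conversely, a finite group with \Mhyp{} is of type \textup{(I)}, \textup{(II)} or \textup{(III)}, or it is small.
\end{maintheorem}

The classification is thus complete for all groups which are not $2$-groups. It is also complete for $2$-groups which need at least six generators after their direct factors of order $2$ are removed. Six cannot be replaced by five, see Example \ref{ex:sharp}.

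By Amitsur's theorem \cite{Am}, \cite[Theorem 12.11]{Is}, type (I) consists of the groups whose irreducible complex representations have degree at most $2$. Theorem \ref{thA} is the analogue of that theorem for representations over the quaternions.

\subsection*{Exceptional components without the non-nilpotency assumption}
The groups with \Mexc{} and $\cd(G)\subseteq\{1,2\}$ are known. The non-nilpotent ones appear in \cite[Theorem B]{CJT2}, and those without matrix components in \cite{Se}. The remaining ones have no exceptional division components \cite[Section 3.3]{CJT2}. Hence they are of Kleinian type, and were classified by Jespers, Pita, del R\'io, Ruiz and Zalesskii \cite{JPRRZ}. For the other groups we prove the following.

\begin{maintheorem}[Section \ref{sec:Mexc}]\label{thB}
The following finite groups have \Mexc:
\begin{enumerate}[\upshape(1)]
\item all groups of type \textup{(II)};
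\item the groups $\Gamma(B,\sigma,c,w)$ such that, for $e=4$ or for $e=6$,
\begin{equation}\label{eq:e}
(\ker\sigma)^e=1,\qquad B^e\le\langle z\rangle,\qquad c^{e/2}\in\langle z,w\rangle .
\end{equation}
\end{enumerate}
Conversely, a finite group $G$ with \Mexc{} and $\cd(G)\not\subseteq\{1,2\}$ is as in \textup{(1)} or \textup{(2)}, or it is small.
\end{maintheorem}

The case $e=6$ gives a single presentation for the nine families in parts (iii) and (iv) of \cite[Theorem B]{CJT2}, see Appendix \ref{app}. The groups in (1), and those in (2) with $e=4$, are $2$-groups and lie outside that theorem.

\subsection*{The virtual structure problem}
Given a class of groups $\mathcal G$, the virtual structure problem \cite{Kl,JdR} asks for which finite groups $G$ some subgroup of finite index of $\U(\Z G)$ belongs to $\mathcal G$. Let $\mathcal G_1$ consist of the groups $\Z^r\times\Delta$, where $\Delta$ is a lattice in a finite, possibly empty, product of connected centre-free simple Lie groups of real rank one.

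\begin{maincorollary}[Section \ref{sec:VSP}]\label{corC}
Let $G$ be a finite group which is not small. Then $\U(\Z G)$ has a subgroup of finite index in $\mathcal G_1$ if and only if $G$ is of type \textup{(I)}, \textup{(II)} or \textup{(III)}.
\end{maincorollary}

For groups of type (I), the resulting actions on products of hyperbolic spaces were considered by Jespers, Kiefer and del R\'io \cite{JKdR}.

\subsection*{Relation to earlier work}
For $2$-groups, \cite{CJT2} characterises \Mexc{} by requiring every irreducible image to be cyclic or one of eleven groups. A classification of the nilpotent groups with \Mexc{} is announced there for a sequel. We have not seen that sequel, and it may overlap with Theorem \ref{thB}. It is also observed in \cite{CJT2} that a $2$-group with \Mexc{} need not have an abelian subgroup of index at most $4$. Groups of types (I)--(III) do have one, so every such example is small.

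We do not list the small groups with \Mhyp{} or \Mexc{} outside the above families. That finite problem is left open, and we do not treat the rational isomorphism problem.

The method of \cite{CJT2} rests on strong Shoda pairs and on a table of finite subgroups of exceptional algebras. Ours rests on a classical parity principle, already used by Wigner \cite{Wi}: a symplectic character has even multiplicity in a product of two symplectic characters. We apply it to the Frobenius--Schur indicator and to its twisted version \cite{Gow,KM}. The proof of Theorem \ref{thA} uses no computer calculation and no result of \cite{CJT1,CJT2}.

\medskip
\noindent\emph{Conventions and notations.} Outside Section \ref{sec:VSP}, the groups whose characters we consider are finite.
\begin{itemize}
\item $g^t=t^{-1}gt$ and $[g,t]=g^{-1}g^t$. We write $d(G)$ for the minimal number of generators of $G$, and $D_{2k}$ for the dihedral group of order $2k$.
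\item $\widehat G$ is the group of linear characters of $G$, and $\cd(G)$ is the set of degrees of its irreducible characters. If $X$ is abelian, then $X^e=\{x^e\mid x\in X\}$.
\item $\ZZ(\chi)=\{g\mid |\chi(g)|=\chi(1)\}$, and $\nu(\chi)$ is the Frobenius--Schur indicator.
\item An irreducible character is \emph{symplectic} if its indicator is $-1$. A character, possibly reducible, is \emph{orthogonal} if a real representation affords it. It is \emph{real} if its values are real.
\end{itemize}

\section{Finite groups with only components of real rank at most one}

In this section we express \Mhyp{} in terms of characters, record the parity principle, and check that the three families have \Mhyp.

\subsection{Recollections on characters}
The component of $\R G$ attached to $\chi\in\Irr(G)$ is $\Ma_{\chi(1)}(\R)$, $\Ma_{\chi(1)}(\C)$ or $\Ma_{\chi(1)/2}(\HH)$, according as $\nu(\chi)=1$, $0$ or $-1$. Hence
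\[
G\text{ has }\Mhyp\iff\text{every $\chi\in\Irr(G)$ has degree $\le2$ or is symplectic of degree $4$.}
\]
Equivalently, every nilpotent element of $\R G$ has square zero. So \Mhyp{} passes to subgroups and quotients. We use the following standard facts.
\begin{enumerate}[(F1)]
\item A symplectic character $\chi$ has $\det\chi=1$. Its exterior square $\wedge^2\chi$ is orthogonal and contains the trivial character.
\item A product of two symplectic characters is orthogonal. A symplectic character has even multiplicity in every orthogonal character.
\item If $1\ne N\le\ZZ(G)$, then the irreducible characters which are non-trivial on $N$ have trivial common kernel. Indeed, $\ker\kappa^G=\ker\kappa$ for $\kappa\in\widehat N$.
\item If $\chi\in\Irr(G)$ and $G/\ZZ(\chi)$ is abelian, then $[G:\ZZ(\chi)]=\chi(1)^2$ \cite[Theorem 2.31]{Is}.
\end{enumerate}

\subsection{The twisted indicator}
Let $C$ have index $2$ in $G$ and let $t\in G\setminus C$. For $\theta\in\Irr(C)$ put
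\[
\eta(\theta):=\frac1{|C|}\sum_{g\in G\setminus C}\theta(g^2).
\]
The definitions give $\nu(\theta^G)=\nu(\theta)+\eta(\theta)$. The first part of the next lemma is well known \cite{Gow,KM}.

\begin{lemma}\label{lem:parity}
With notations as above, the following hold:
\begin{enumerate}[\upshape(1)]
\item $\eta(\theta)\in\{0,\pm1\}$, and $\eta(\theta)\neq0$ if and only if $\theta^t=\bar\theta$.
\item Let $\varepsilon\in\{\nu,\eta\}$, and let $\theta_1,\theta_2,\theta_3\in\Irr(C)$ satisfy $\varepsilon(\theta_i)=-1$. Then $\langle\theta_1\theta_2,\theta_3\rangle$ is even.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $G^*=C_3\rtimes G$, where the action has kernel $C$, and let $1\ne\omega\in\widehat{C_3}$. The character $\theta^*:=(\omega\times\theta)^{G^*}$ is irreducible, and it is real exactly when $\theta^t=\bar\theta$. We have $\nu(\omega\times\theta)=0$, and $(ag)^2=g^2$ for $a\in C_3$ and $g\in G\setminus C$. Hence $\nu(\theta^*)=\eta(\theta)$, which gives (1).

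For $\varepsilon=\nu$, part (2) is (F2). For $\varepsilon=\eta$, Frobenius reciprocity gives
\[
\langle\theta_1\theta_2,\theta_3\rangle=\langle\theta_1^*\theta_2^*,(\bar\omega\times\theta_3)^{G^*}\rangle .
\]
The three characters on the right are symplectic, so (F2) applies again.
\end{proof}

If $\theta^t\ne\theta$, then $\theta^G$ is irreducible. Thus, when $G$ has \Mhyp,
\begin{equation}\label{eq:moved}
\theta(1)>1\text{ and }\theta^t\ne\theta\quad\Longrightarrow\quad\theta(1)=2\text{ and }\{\nu(\theta),\eta(\theta)\}=\{0,-1\}.
\end{equation}

\subsection{The three families}\label{subsec:families}
Let $C$ be a group whose centre $Z$ has index $4$. Then $C'=\langle z\rangle$ has order $2$. The non-linear irreducible characters of $C$ are indexed by
\begin{equation}\label{eq:Lambda}
\Lambda:=\{\lambda\in\widehat Z\mid\lambda(z)=-1\}.
\end{equation}
The character $\theta_\lambda$ attached to $\lambda$ equals $2\lambda$ on $Z$ and vanishes elsewhere.

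Now take $(B,\sigma,c,w)$ as in Definition \ref{def:Gamma}. The map $b\mapsto b\sigma(b)$ is an automorphism of order $2$ fixing $c$. So there is a group $C=\langle B,y\rangle$ of order $2|B|$ with $b^y=b\sigma(b)$ and $y^2=c$. Its centre $Z=\ker\sigma$ has index $4$. Put $\alpha(b)=b^{-1}$ and $\alpha(y)=zwy^{-1}$. Then
\[
\alpha(y)^2=w^2\sigma(w)c^{-1}=c^{-1}\qquad\text{and}\qquad\alpha^2(y)=w^{-1}yw^{-1}=y .
\]
So $\alpha$ is an automorphism of $C$ which fixes $z$ and has $\alpha^2=1$. Adjoining an element $u$ which acts as $\alpha$ and has $u^2=z$, we obtain $\Gamma(B,\sigma,c,w)$. This group therefore has order $4|B|$.

\begin{proposition}\label{prop:suff}
The groups of types \textup{(I)}, \textup{(II)} and \textup{(III)} have \Mhyp.
\end{proposition}
\begin{proof}
For type (I) this is Amitsur's theorem. For type (II), let $C\cong Q_8\times C_2^m$ have index $2$. Then $\R G$ embeds in $\Ma_2(\R C)$, and $\R C$ is a product of division algebras. Hence nilpotent elements of $\R G$ have square zero.

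For type (III), an irreducible character of degree larger than $2$ is $\theta_\lambda^G$ for some $\lambda\in\Lambda$. It equals $\tilde\lambda^G$, where $\tilde\lambda\in\widehat B$ extends $\lambda$. The character $\tilde\lambda^{\langle B,u\rangle}$ comes from the homomorphism $\langle B,u\rangle\to\HH^*$ given by $b\mapsto\tilde\lambda(b)$ and $u\mapsto j$. So $\theta_\lambda^G$ comes from a representation on $\HH^2$, and it is symplectic of degree $4$.
\end{proof}

\section{Rigidity of a subgroup of index two}

In this section $C$ is a non-abelian subgroup of index $2$ of a group $G$, and $t\in G\setminus C$. We show that if enough characters of $C$ have indicator $-1$, then $G$ is of type (II) or (III).

\subsection{The centre has index four}

\begin{proposition}\label{prop:rigid}
Let $\varepsilon\in\{\nu,\eta\}$, and let $\Theta$ be one of the following sets:
\begin{enumerate}[\upshape(a)]
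\item all non-linear irreducible characters of $C$;
\item those which are non-trivial on $N$, for a fixed $N\le\ZZ(C)$ with $|N|\ge4$.
\end{enumerate}
If $\theta(1)=2$ and $\varepsilon(\theta)=-1$ for all $\theta\in\Theta$, then $[C:\ZZ(C)]=4$.
\end{proposition}
\begin{proof}
Call $\theta_1,\theta_2\in\Theta$ \emph{linked} if every non-linear constituent of $\theta_1\bar\theta_2$ lies in $\Theta$.

\emph{Step 1: if $\theta_1$ and $\theta_2$ are linked, then $\ZZ(\theta_1)=\ZZ(\theta_2)$, and this subgroup has index $4$.} By Lemma \ref{lem:parity}, the non-linear constituents of $\theta_1\bar\theta_2$ have even multiplicity. So $\theta_1\bar\theta_2$ is twice an irreducible character or a sum of four linear characters. In both cases
\[
\langle\theta_1\bar\theta_1,\theta_2\bar\theta_2\rangle=\langle\theta_1\bar\theta_2,\theta_1\bar\theta_2\rangle\ge4 .
\]
Each $\theta_i\bar\theta_i$ is multiplicity free. Indeed, a linear character $\mu$ occurs $\langle\theta_i,\theta_i\mu\rangle\le1$ times, and $\theta_i\bar\theta_i-1$ has degree $3$. It follows that $\theta_1\bar\theta_1=\theta_2\bar\theta_2$ is a sum of four linear characters. Its kernel is $\ZZ(\theta_1)=\ZZ(\theta_2)$, which has index $4$ by (F4).

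\emph{Step 2: all $\theta\in\Theta$ have the same subgroup $\ZZ(\theta)=:Z_0$, of index $4$.} In case (a) any two members of $\Theta$, equal or not, are linked. In case (b) two members are linked whenever they lie over different characters of $N$. So it suffices to see that at least two characters of $N$ lie under members of $\Theta$. If only linear characters lie over $\kappa\in\widehat N$, then $C'\le\ker\kappa^C=\ker\kappa$. Since $C'\ne1$, all such $\kappa$ lie in one proper subgroup of $\widehat N$. At least $|N|/2\ge2$ characters lie outside that subgroup.

\emph{Step 3: $Z_0$ is central.} The subgroup $[Z_0,C]$ lies in the kernel of all members of $\Theta$ and of all linear characters. It is therefore trivial, by (F3) in case (b). As $C$ is non-abelian, $Z_0=\ZZ(C)$.
\end{proof}

\subsection{Recognising the families}

\begin{lemma}\label{lem:recog}
Suppose that $Z:=\ZZ(C)$ has index $4$ in $C$, and let $\Lambda$ be as in \eqref{eq:Lambda}.
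\begin{enumerate}[\upshape(1)]
\item If $\nu(\theta_\lambda)=-1$ for more than half of the $\lambda\in\Lambda$, then $G$ is of type \textup{(II)}.
\item If $\eta(\theta_\lambda)=-1$ for more than half of the $\lambda\in\Lambda$, then $t$ inverts $Z$.
\item If $\eta(\theta_\lambda)=-1$ for more than three quarters of the $\lambda\in\Lambda$, then $G$ is of type \textup{(III)}.
\end{enumerate}
\end{lemma}
\begin{proof}
For $a\in Z$, the mean of $\lambda(a)$ over $\Lambda$ is $1$ if $a=1$, is $-1$ if $a=z$, and is $0$ otherwise. In particular
\begin{equation}\label{eq:half}
\lambda(a)=1\text{ for more than half of the }\lambda\in\Lambda\quad\Longrightarrow\quad a=1 .
\end{equation}

(1) If $\theta_\lambda$ is symplectic, then $\lambda^2=1$ and $C/\ker\theta_\lambda\cong Q_8$. So $\lambda(a^2)=1$ for $a\in Z$, and $\lambda(g^2z)=1$ for $g\in C\setminus Z$. By \eqref{eq:half}, $Z$ is elementary abelian and every non-central element has square $z$. Two non-commuting elements then generate $Q_8$, and $C$ is the direct product of this subgroup with a complement of $\langle z\rangle$ in $Z$.

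(2) If $\eta(\theta_\lambda)\neq0$, then $\lambda^t=\bar\lambda$, so $\lambda(aa^t)=1$ for all $a\in Z$. Now apply \eqref{eq:half}.

(3) By (2), squaring is constant on each of the four cosets of $Z$ in $G\setminus C$. Call the four values $s_1,\dots,s_4$. Then
\[
\eta(\theta_\lambda)=\frac12\sum_{i\,:\,s_i\in Z}\lambda(s_i).
\]
The mean of the left side over $\Lambda$ is less than $-\frac12$. The mean of the right side is $\frac12(\#\{i\mid s_i=1\}-\#\{i\mid s_i=z\})$. So at least two of the $s_i$ equal $z$.

Thus there are $u\in G\setminus C$ and $x\in C\setminus Z$ with $u^2=(ux)^2=z$, which gives $x^u=x^{-1}$. The abelian group $B=\langle Z,x\rangle$ has index $2$ in $C$ and is inverted by $u$. Hence $B$ is normal in $G$. For $y\in C\setminus B$, the cosets $uB$ and $yB$ are distinct involutions, so $G/B\cong C_2^2$.

Put $\sigma(b)=[b,y]$, $c=y^2$ and $w=(uy)^2$. Then $\sigma$ is a homomorphism from $B$ onto $C'=\langle z\rangle$, and $\sigma(z)=\sigma(c)=1$. Finally $w=w^{uy}=w^{-1}\sigma(w)$. So $G$ is a quotient of $\Gamma(B,\sigma,c,w)$, and the two groups have the same order.
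\end{proof}

\section{Groups with a large dihedral quotient}

We call $D_{2k}$ \emph{large} if $k\nmid4$. The aim of this section is the following part of Theorem \ref{thA}.

\begin{theorem}\label{thm:non2}
If $G$ has \Mhyp{} and is not a $2$-group, then $G$ is of type \textup{(I)} or \textup{(III)}.
\end{theorem}

It follows from the next proposition, which will also be used for $2$-groups.

\begin{proposition}\label{prop:dihedral}
If $G$ has \Mhyp{} and a large dihedral quotient, then $G$ is of type \textup{(I)} or \textup{(III)}.
\end{proposition}
\begin{proof}
Let $C$ be the preimage of the rotation subgroup, and let $t\in G\setminus C$. We may assume that $C$ is non-abelian. A faithful character of the rotation subgroup gives $\mu\in\widehat C$ with
\[
\mu^t=\bar\mu,\qquad\mu^4\ne1,\qquad\mu(g^2)=1\ \text{ for }g\in G\setminus C .
\]
In particular $\mu^2$ is neither real nor $t$-invariant, and $\eta(\theta\mu)=\eta(\theta)$ for all $\theta\in\Irr(C)$.

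Let $\theta\in\Irr(C)$ be non-linear. If $\theta(1)>2$, then $\theta$ and $\theta\mu$ are both symplectic of degree $4$, because $C$ has \Mhyp. Taking determinants gives $\mu^4=1$, which is false. So $\theta(1)=2$ and $\det(\theta\mu)=\mu^2\det\theta$.

We claim that $\eta(\theta)=-1$. By the determinant formula, $\theta$ and $\theta\mu$ are not both $t$-invariant. So we may assume that $\theta^t\ne\theta$. Suppose that $\eta(\theta)\ne-1$. Then $\theta$ is symplectic by \eqref{eq:moved}, and $\det(\theta\mu)=\mu^2$. Hence $\theta\mu$ is neither real nor $t$-invariant, and \eqref{eq:moved} gives $\eta(\theta)=\eta(\theta\mu)=-1$. This contradiction proves the claim.

Now Proposition \ref{prop:rigid}(a) and Lemma \ref{lem:recog}(3) show that $G$ is of type (III).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:non2}]
We may assume that $4\in\cd(G)$. All character degrees are powers of $2$. So $G=A\rtimes Q$, with $A\neq1$ abelian of odd order and $Q$ a $2$-group \cite[Theorem 6.9]{Is}. The product is not direct: otherwise a character of degree $4$ of $Q$, multiplied by a non-trivial character of $A$, would be a non-real irreducible character of degree $4$.

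Hence some $\lambda\in\widehat A$ has stabiliser $Q_\lambda\ne Q$. Extend $\lambda$ to $AQ_\lambda$, trivially on $Q_\lambda$, and induce to $G$. The result is irreducible of degree $[Q:Q_\lambda]$. It has multiplicity one in the orthogonal character $(1_Q)^G$, so it is not symplectic. Therefore $[Q:Q_\lambda]=2$.

Take $t\in Q\setminus Q_\lambda$. The character $\mu=\lambda^t\bar\lambda$ has odd order $k>1$, is fixed by $Q_\lambda$ and is inverted by $t$. So $G/(\ker\mu)Q_\lambda\cong D_{2k}$, and Proposition \ref{prop:dihedral} applies.
\end{proof}

\section{The case of $2$-groups}

This section completes the proof of Theorem \ref{thA}.

\begin{theorem}\label{thm:2groups}
A $2$-group with \Mhyp{} is of type \textup{(I)}, \textup{(II)} or \textup{(III)}, or it is small.
\end{theorem}

Throughout the section, $G$ is a $2$-group with \Mhyp{} and $\chi\in\Irr(G)$ has degree $4$. Write $\Omega_1(\ZZ(G))$ for the group of central elements of order at most $2$. We bound in turn the three steps of the chain
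\[
G\ \ge\ \ZZ(\chi)\ \ge\ \ZZ(G)\ \ge\ \Omega_1(\ZZ(G)).
\]

\subsection{The index of $\ZZ(\chi)$}

\begin{lemma}\label{lem:top}
If $G$ has no large dihedral quotient, then $[G:\ZZ(\chi)]\le32$.
\end{lemma}
\begin{proof}
By Roquette's theorem \cite{Ro}, there are $M\le G$ and $\psi\in\Irr(M)$ with $\chi=\psi^G$ and $\Q(\psi)=\Q(\chi)$, such that $M/\ker\psi$ is cyclic, dihedral, semidihedral or generalised quaternion. Here $\psi$ is real and not orthogonal. So $M/\ker\psi\cong Q_{2^n}$ with $n\ge3$, $\psi(1)=2$ and $[G:M]=2$. Fix $t\in G\setminus M$.

If $n=3$, then $M/\ker\chi$ embeds in $Q_8\times Q_8$. The latter has an orthogonal irreducible character of degree $4$, so the embedding is proper. Thus $[G:\ker\chi]\le64$ and $[G:\ZZ(\chi)]\le32$.

Let $n\ge4$. The group $M/\ZZ(\psi)$ is dihedral of order $2^{n-1}\ge8$. Let $T/\ZZ(\psi)$ be its unique cyclic subgroup of index $2$. Then $\psi|_T=\lambda+\bar\lambda$, with $\lambda$ of order $2^{n-1}$. The character $\delta=(\lambda^2)^M$ is irreducible and orthogonal, with kernel $\ZZ(\psi)$. Since $\delta^G$ is orthogonal of degree $4$, it is reducible, so $\delta^t=\delta$. Hence $\ZZ(\psi)$ and $T$ are normal in $G$, and
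\[
\chi|_T=\lambda+\bar\lambda+\lambda_1+\bar\lambda_1,\qquad\text{where }\lambda_1\in\{\lambda^t,\bar\lambda^t\}\text{ satisfies }\lambda_1^2=\lambda^2 .
\]
So $\ZZ(\chi)$ contains $\ZZ(\psi)\cap\ker(\lambda\bar\lambda_1)$, which has index at most $2$ in $\ZZ(\psi)$. This gives $[G:\ZZ(\chi)]\le2^{n+1}$, and it remains to exclude $n\ge5$.

If $n\ge5$, then $\mu=\lambda\lambda_1$ has order at least $8$. The restriction of $\wedge^2\chi$ to $T$ is the sum of $\mu$, $\bar\mu$ and four characters of order at most $2$. The sum of the eigenspaces for $\mu$ and $\bar\mu$ is therefore $G$-stable. By (F1) it is defined over $\R$, so it gives a homomorphism $G\to\mathrm O(2)$. The image contains an element of order $8$. It is non-abelian, because $M$ interchanges $\mu$ and $\bar\mu$. So it is a large dihedral group, a contradiction.
\end{proof}

\subsection{The action on $\ZZ(\chi)$}

\begin{lemma}\label{lem:key}
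The subgroup $Y=\ZZ(\chi)$ is abelian, and every $G$-orbit on $\widehat Y$ has length at most $2$. Every orbit of length $2$ is closed under complex conjugation.
\end{lemma}
\begin{proof}
Write $\chi|_Y=4\zeta$. The linear character $\zeta$ is real and $G$-invariant. Let $\theta_1,\dots,\theta_k$ be a $G$-orbit on $\Irr(Y)$. Choose $\varphi\in\Irr(G)$ over it, and an irreducible constituent $\varphi'$ of $\chi\varphi$. Then $\varphi|_Y=f\sum\theta_i$ and $\varphi'|_Y=f'\sum\zeta\theta_i$ for some integers $f,f'$.

In a module affording $\bar\varphi\varphi'$, let $W$ be the subspace on which $Y$ acts through $\zeta$. Then
\[
\dim W=kff'=\frac{\varphi(1)\varphi'(1)}{k\,\theta_1(1)^2}.
\]
The character $\chi$ occurs in $\bar\varphi\varphi'$, and all its copies lie in $W$. So $\dim W\ge4$. If $\varphi(1)=\varphi'(1)=4$, then both characters are symplectic and (F2) gives $\dim W\ge8$. Otherwise $\varphi(1)\varphi'(1)\le8$. In both cases $k\,\theta_1(1)^2\le2$, which proves the first sentence.

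If $k=2$, then $\varphi(1)\varphi'(1)\ge8$. So $\varphi$ or $\varphi'$ has degree $4$ and is real. As $\zeta$ is real, the orbit is closed under complex conjugation.
\end{proof}

\begin{proposition}\label{prop:middle}
If $[\ZZ(\chi):\ZZ(G)]\ge4$, then $G$ is of type \textup{(II)} or \textup{(III)}.
\end{proposition}
\begin{proof}
Put $Y=\ZZ(\chi)$ and $C=\Cen_G(Y)$. By duality, $[\widehat Y,G]$ has order $[Y:\ZZ(G)]\ge4$.

\emph{Step 1: $[G:C]=2$.} For a non-invariant $\lambda\in\widehat Y$, let $G_\lambda$ be its stabiliser and $\{\lambda,\lambda d_\lambda\}$ its orbit. If $G_\lambda\ne G_\mu$, then the orbit of $\lambda\mu$ is $\lambda\mu\cdot\{1,d_\lambda,d_\mu,d_\lambda d_\mu\}$. By Lemma \ref{lem:key} this forces $d_\lambda=d_\mu$ and $d_\lambda^2=1$. So if two different stabilisers occurred, all $d_\lambda$ would be the same involution, and $[\widehat Y,G]$ would have order $2$. Hence all $G_\lambda$ are equal, and they equal $C$.

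Fix $t\in G\setminus C$ and put $N=[Y,t]$. Then $N\le\ZZ(C)\cap\ker\chi$ and $|N|=[Y:\ZZ(G)]\ge4$. The group $C$ is non-abelian, because $\chi(1)=4$.

\emph{Step 2: $Y$ is elementary abelian or is inverted by $t$.} Consider the subgroups
\[
F=\{\lambda\mid\lambda^t=\lambda\},\qquad R=\{\lambda\mid\bar\lambda=\lambda\},\qquad I=\{\lambda\mid\lambda^t=\bar\lambda\}
\]
of $\widehat Y$. They cover $\widehat Y$ by Lemma \ref{lem:key}. The subgroup $F$ is the annihilator of $N$, so it has index at least $4$. Two proper subgroups cover at most three quarters of a finite group, and $F$ meets them in the identity. Hence $R=\widehat Y$ or $I=\widehat Y$.

\emph{Step 3: conclusion.} Let $\theta\in\Irr(C)$ be non-linear and non-trivial on $N$. It lies over a unique $\lambda\in\widehat Y$, and $\lambda\notin F$. So $\theta^t\ne\theta$ and \eqref{eq:moved} applies. If $R=\widehat Y$, then $\lambda^t\ne\bar\lambda$, so $\eta(\theta)=0$ and $\nu(\theta)=-1$. If $I=\widehat Y$, then $\lambda\ne\bar\lambda$, so $\nu(\theta)=0$ and $\eta(\theta)=-1$. In both cases $Z=\ZZ(C)$ has index $4$ in $C$, by Proposition \ref{prop:rigid}(b).

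Let $\Lambda$ be as in \eqref{eq:Lambda}. At most $|Z|/(2|N|)\le|\Lambda|/4$ of its members are trivial on $N$. If $R=\widehat Y$, then $G$ is of type (II) by Lemma \ref{lem:recog}(1).

If $I=\widehat Y$, then $t$ inverts $Z$ by Lemma \ref{lem:recog}(2). Since $\cd(C)=\{1,2\}$, we have $\chi=\theta_{\lambda_0}^G$ for some $\lambda_0\in\Lambda$ with $\lambda_0\ne\lambda_0^t=\bar\lambda_0$. So $\eta(\theta_{\lambda_0})=-1$ by \eqref{eq:moved}. But $\lambda_0$ is trivial on $N$, so it has not yet been counted. Thus $\eta(\theta_\lambda)=-1$ for strictly more than three quarters of $\Lambda$, and $G$ is of type (III) by Lemma \ref{lem:recog}(3).
\end{proof}

\subsection{Central elements of order four}
For $\varphi\in\Irr(G)$ of degree $2$, let $S(\varphi)$ be the set of non-trivial linear constituents of $\varphi\bar\varphi$. The character $\varphi\bar\varphi-1$ is that of the embedding of $G/\ZZ(\varphi)$ in $\mathrm{PU}(2)\cong\mathrm{SO}(3)$. So there are two possibilities:
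\begin{itemize}
\item $G/\ZZ(\varphi)\cong C_2^2$, and $S(\varphi)$ consists of its three non-trivial characters;
\item $G/\ZZ(\varphi)$ is non-abelian dihedral, $\varphi\bar\varphi=1+\det\delta+\delta$ with $\delta$ irreducible of degree $2$, and $S(\varphi)=\{\det\delta\}$.
\end{itemize}
Since $\langle\bar\varphi\psi,\bar\varphi\psi\rangle=\langle\varphi\bar\varphi,\psi\bar\psi\rangle$, two irreducible characters of degree $2$ satisfy
\begin{equation}\label{eq:S}
\bar\varphi\psi\text{ is irreducible}\iff S(\varphi)\cap S(\psi)=\emptyset .
\end{equation}

\begin{lemma}\label{lem:bottom}
If $N:=\ZZ(G)^2$ is non-trivial, then $\ZZ(\chi)=\ZZ(G)$ and $|N|=2$.
\end{lemma}
\begin{proof}
Let $\varphi\in\Irr(G)$ lie over a non-trivial $\kappa\in\widehat N$, and let $\varphi'$ be an irreducible constituent of $\chi\varphi$. Real irreducible characters are trivial on $N$. So $\varphi'$ also lies over $\kappa$, and both $\varphi$ and $\varphi'$ have degree at most $2$. As $\chi$ occurs in $\bar\varphi\varphi'$, we get $\chi=\bar\varphi\varphi'$. Hence $\ZZ(\chi)\le\ZZ(\varphi)$ for all such $\varphi$, and $\ZZ(\chi)$ is central by (F3).

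Suppose that $|N|\ge4$. Choose distinct non-trivial $\kappa_1,\kappa_2\in\widehat N$, and write $\chi=\bar\varphi_i\varphi_i'$ with $\varphi_i,\varphi_i'$ over $\kappa_i$. By \eqref{eq:S}, $S(\varphi_i)\cap S(\varphi_i')=\emptyset$. A character of degree $4$ over $\bar\kappa_1\kappa_2$ is reducible. So each of $S(\varphi_1),S(\varphi_1')$ meets each of $S(\varphi_2),S(\varphi_2')$. All four sets therefore have three elements.

View these sets as two-dimensional subspaces of $V=\Hom(G,\F_2)$. Let $\omega_1,\omega_1',\omega_2,\omega_2'\in\wedge^2V$ be the corresponding non-zero decomposable elements. A commutator $[g,h]$ acts in $\varphi_1$ as the scalar $(-1)^{\omega_1(g,h)}$, and similarly for the other three characters. Computing its action in $\chi$ in two ways gives
\[
\omega_1+\omega_1'=\omega_2+\omega_2'.
\]
The intersection pattern gives $\omega_1\wedge\omega_1=\omega_1\wedge\omega_2=\omega_1\wedge\omega_2'=0$ and $\omega_1\wedge\omega_1'\ne0$. This is a contradiction.
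\end{proof}

\subsection{Proof of Theorem \ref{thm:2groups}}
Suppose that $G$ is of none of the three types. Then it has an irreducible character $\chi$ of degree $4$. Proposition \ref{prop:dihedral} and Lemma \ref{lem:top} give $[G:\ZZ(\chi)]\le32$. Proposition \ref{prop:middle} and Lemma \ref{lem:bottom} give $[\ZZ(\chi):\Omega_1(\ZZ(G))]\le2$.

Write $G=P\times C_2^m$, where $P$ has no direct factor of order $2$. The same two bounds hold for $P$ and the irreducible character $\chi|_P$, which we again call $\chi$. In particular $[P:\ZZ(P)]\le2^6$.

\emph{Step 1: $d(P)\le5$.} A central involution outside $\Phi(P)$ would generate a direct factor, so $\Omega_1(\ZZ(P))\le\Phi(P)$. Hence $d(P)\le d(P/\ZZ(\chi))+1$. By (F4), $P/\ZZ(\chi)$ is not $C_2^5$, so it is generated by at most four elements.

\emph{Step 2: $[P:P']\le2^6$.} Put $X=\widehat P$, so that $[P:P']=2^{d(P)}|X^2|$. For $\mu\in X$ the character $\chi\mu$ is symplectic. By (F1), $\mu^4=1$ and $\mu^2$ occurs in $\wedge^2\chi$. Suppose that $|X^2|\ge4$. Then
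\[
\wedge^2\chi=1+\alpha+\beta+\alpha\beta+\rho,
\]
where $\alpha,\beta$ have order $2$, and $\rho$ is orthogonal of degree $2$ and determinant $1$. So $\rho=\gamma+\bar\gamma$ with $\gamma$ linear. The kernel of $\wedge^2\chi$ is $\ZZ(\chi)$, so $P/\ZZ(\chi)$ is abelian. Commutators then act as $\pm1$ in $\chi$, and squares lie in $\ZZ(\chi)$. Hence $\gamma=\bar\gamma$, contradicting $\langle\chi^2,\gamma\rangle=\langle\chi,\chi\gamma\rangle\le1$. Thus $|X^2|\le2$.

\emph{Step 3: $|P'|\le2^9$.} Let $k_i$ be the number of irreducible characters of $P$ of degree $i$. The Frobenius--Schur count of the solutions of $g^2=1$ gives $k_1+2k_2-4k_4>0$. Hence
\[
|P|=k_1+4k_2+16k_4<5k_1+12k_2 .
\]
For $\varphi$ of degree $2$, the character $\varphi\bar\varphi$ determines the homomorphism $P\to\mathrm{SO}(3)$ up to conjugacy. So it determines the $X$-orbit of $\varphi$. This orbit has $k_1/(1+|S(\varphi)|)$ elements.

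An orbit with $|S(\varphi)|=3$ is determined by a two-dimensional subspace of $\Hom(P,\F_2)$. By Step 1 there are at most $155$ of these. An orbit with $|S(\varphi)|=1$ is determined by an irreducible character $\delta$ of degree $2$ of $P/\ZZ(P)$, and there are at most $15$ of these. Therefore
\[
|P'|=|P|/k_1<5+12\left(\tfrac{155}4+\tfrac{15}2\right)=560 .
\]
So $|P'|\le2^9$ and $|P|\le2^{15}$, and $G$ is small.\qed

\begin{example}\label{ex:sharp}
Let $P=(D_8\times Q_8\times C_4)/\langle(z_1,z_2,z_3)\rangle$, where the $z_i$ are the central involutions of the factors. An irreducible character of $P$ is a product of three characters, of which an even number are faithful. So the simple components of $\Q P$ are $\Q$, $\Ma_2(\Q(i))$ and $\Ma_2\bigl(\bigl(\frac{-1,-1}{\Q}\bigr)\bigr)$. Thus $P$ has \Mexc{} and \Mhyp, and $4\in\cd(P)$.

We have $d(P)=5$, $\ZZ(P)\cong C_4\times C_2$ and $\Omega_1(\ZZ(P))=\Phi(P)$. In particular $P$ has no direct factor of order $2$. In a group of type (II) or (III) with a character of degree $4$, the centre lies in $\ZZ(C)$, with $C$ as in Section \ref{subsec:families}. It is therefore elementary abelian. So $P$ is of none of the three types, and the bound $d(P)\le5$ is attained in both Theorem \ref{thA} and Theorem \ref{thB}.
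\end{example}

\section{Characterisation of the groups with \Mexc}\label{sec:Mexc}

We use two earlier results on \Mexc. First, it passes to subgroups and quotients \cite[Section 2]{CJT2}. Second, if $G$ has \Mexc, then every division component of $\Q G$ is a field or a quaternion algebra. This is \cite[Theorem 3.4]{CJT1} when $\Q G$ has a matrix component, and follows from \cite{Se} otherwise. Consequently \Mexc{} implies \Mhyp, and forces the irreducible characters of degree $4$ to be rational. In view of Theorem \ref{thA}, Theorem \ref{thB} reduces to the following statement.

\begin{proposition}
The following hold:
\begin{enumerate}[\upshape(1)]
\item Every group of type \textup{(II)} has \Mexc.
\item If \eqref{eq:e} holds for $e=4$ or $e=6$, then $\Gamma(B,\sigma,c,w)$ has \Mexc.
\item If $\Gamma(B,\sigma,c,w)$ has \Mexc{} and an irreducible character of degree $4$, then \eqref{eq:e} holds for $e=4$ or $e=6$.
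\end{enumerate}
\end{proposition}
\begin{proof}
(1) Put $\HH_\Q=\bigl(\frac{-1,-1}{\Q}\bigr)$, and let $C\cong Q_8\times C_2^m$ have index $2$ in $G$. The algebra $\Q G$ embeds in $\Ma_2(\Q C)$, which is a product of copies of $\Ma_2(\Q)$ and $\Ma_2(\HH_\Q)$. So each simple component $\Ma_n(D)$ of $\Q G$ embeds, possibly non-unitally, in $\Ma_2(\HH_\Q)$. Suppose that $n\ge2$. Then $n=2$, and a diagonal matrix unit maps to an idempotent $f$ of rank one. Hence $D$ embeds in $f\Ma_2(\HH_\Q)f\cong\HH_\Q$. So $D$ is $\Q$, an imaginary quadratic field or $\HH_\Q$.

(2) Let $G=\Gamma(B,\sigma,c,w)$, with $C$, $Z=\ker\sigma$ and $\Lambda$ as in Section \ref{subsec:families}. A non-linear $\varphi\in\Irr(G)$ is of one of three kinds.

\emph{Case 1: $\varphi=\theta_\lambda^G$ with $\lambda\in\Lambda$ not real.} Then $\varphi$ equals $2(\lambda+\bar\lambda)$ on $Z$ and vanishes elsewhere. It is rational because $\lambda^e=1$. It is symplectic, so its Schur index is $2$ by the Brauer--Speiser theorem. Its component is therefore $\Ma_2(D)$, with $D$ a definite quaternion algebra over $\Q$.

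\emph{Case 2: $\varphi$ extends $\theta_\lambda$ with $\lambda\in\Lambda$ real.} The image of $C$ in $G/\ker\varphi$ has order $8$, so $G/\ker\varphi$ has order $8$ or $16$. Among the groups of these orders, only $D_{16}$ has a non-exceptional matrix component. Suppose that $G/\ker\varphi\cong D_{16}$. Then $u$ maps to an element of order $4$ outside the image of $C$, which has index $2$. This is impossible, since the elements of order $4$ of $D_{16}$ are squares.

\emph{Case 3: $\varphi=\mu^G$ with $\mu\in\widehat C$.} As $\varphi(1)=2$, it suffices to show that $\Q(\varphi)$ is $\Q$ or imaginary quadratic. We have $\mu(z)=1$, $\mu(w)=\pm1$ and $y^u=zwy^{-1}$. So
\[
\varphi=\mu+\bar\mu\ \text{ on }B,\qquad\varphi=\mu+\mu(w)\bar\mu\ \text{ on }By,\qquad\varphi=0\ \text{ outside }C .
\]
The values on $B$ are rational, since $B^e\le\langle z\rangle$. If $\mu(w)=1$, then $\mu^e=1$ by \eqref{eq:e}, and $\varphi$ is rational. If $\mu(w)=-1$, then the values on $By$ are purely imaginary, and
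\[
\varphi(g)\varphi(h)=\varphi(gh)-\varphi(gh^{-1})\in\Q\qquad\text{for }g,h\in By .
\]
So they lie in a single imaginary quadratic field.

(3) Put $e=\exp(Z)$, which is even. A character of degree $4$ is as in Case 1, so $e>2$. The set $\Lambda$ contains a character $\lambda$ of order $e$. The character $\theta_\lambda^G$ is then irreducible, hence rational, and so $e\in\{4,6\}$.

The sections $\langle B,u\rangle/\langle z\rangle$ and $G/\langle z,w\rangle$ are generalised dihedral groups over the abelian groups $B/\langle z\rangle$ and $C/\langle z,w\rangle$. If $k$ is the exponent of either abelian group, then $D_{2k}$ is a section of $G$. For $k\ge3$ it has the component $\Ma_2(\Q(\zeta_k+\zeta_k^{-1}))$, with $\zeta_k$ a primitive $k$-th root of unity. So $k\mid4$ or $k\mid6$. If $e=4$, then $G$ is a $2$-group. If $e=6$, then $3\mid k$, because $\langle z,w\rangle$ is a $2$-group. In both cases $k\mid e$, which gives \eqref{eq:e}.
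\end{proof}

\begin{example}
The groups $Q_8\times(C_2^n\wr C_2)$ are of type (II). Next let $B=A\times\langle x\rangle$, with $A$ abelian and $x$ of order $4$. Put $z=x^2$, $\sigma(A)=1$ and $\sigma(x)=z$. Then
\[
\Gamma(B,\sigma,z,1)\cong Q_8\times(A\rtimes C_2)\qquad\text{and}\qquad\Gamma(B,\sigma,z,x)\cong A\rtimes Q_{16}.
\]
Here $C_2$ inverts $A$, and $Q_{16}$ acts by inversion through $Q_{16}/Q_8$. These groups have \Mhyp{} for every $A$. For $A=C_4^n$ they are $2$-groups with \Mexc, of class two and three respectively, and have characters of degree $4$ when $n\ge1$. For $A=C_5$ or $A=C_8$ they do not have \Mexc.
\end{example}

\section{The virtual structure problem for lattices in products of rank one groups}\label{sec:VSP}

Corollary \ref{corC} follows from Theorem \ref{thA} and the following application of superrigidity.

\begin{proposition}
Let $G$ be a finite group. Then $\U(\Z G)$ has a subgroup of finite index in $\mathcal G_1$ if and only if $G$ has \Mhyp.
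\end{proposition}
\begin{proof}
Let $A_1,\dots,A_\ell$ be the simple components of $\Q G$, and let $\Delta_i$ be the group of elements of reduced norm $1$ of an order in $A_i$. The group $\U(\Z G)$ is commensurable with $\Z^r\times\prod\Delta_i$ for some $r$, see \cite{JdRbook}. Galois conjugate characters have the same degree and indicator. So $A_i\otimes_\Q\R$ is a power of a single algebra $\Ma_{n_i}(K_i)$, with $K_i\in\{\R,\C,\HH\}$. By \cite{BHC}, $\Delta_i$ is a lattice in the corresponding power $S_i$ of $\SL_{n_i}(K_i)$. It is finite if $n_i=1$, and is an irreducible lattice otherwise. The factors of $S_i$ have real rank $n_i-1$.

If $G$ has \Mhyp, then all $n_i\le2$. Passing to torsion-free subgroups of finite index in the $\Delta_i$ gives the required subgroup.

Conversely, let $\Sigma=\Z^s\times\Delta\in\mathcal G_1$ have finite index in $\U(\Z G)$, and suppose that $n_i\ge3$. The group $\Sigma_i=\Sigma\cap\SL_1(A_i)$ is normal in $\Sigma$ and is an irreducible lattice in $S_i$. Being non-abelian, it has non-trivial image in one of the simple factors $L$ of the Lie group containing $\Delta$.

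The image of $\Delta$ in $L$ is Zariski dense, by Borel's density theorem \cite[Theorem 3.2.5]{Zi}. It normalises the image of $\Sigma_i$, which is therefore also Zariski dense. By Margulis' superrigidity theorem \cite[Theorem 5.1.2]{Zi}, there is a non-trivial continuous homomorphism $S_i\to L$. This is impossible, because the simple factors of $S_i$ have real rank at least $2$ and $L$ has real rank $1$.
\end{proof}

\appendix
\section{Comparison with the Sylow pairs of \cite{CJT2}}\label{app}

This comparison is not used in the proofs. Let $G=\Gamma(B,\sigma,c,w)$ satisfy \eqref{eq:e} with $e=6$, and suppose that $3$ divides $|G|$. Then $\ker\sigma=A\times E$, with $A\cong C_3^n$ and $E$ an elementary abelian $2$-group. Choose $y$ and $x\in B\setminus\ker\sigma$ of $2$-power order. Then $G=A\rtimes Q$, where $Q$ is the direct product of $\langle x,y,u\rangle$ with a subgroup of $E$. The last two conditions of \eqref{eq:e} become
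\[
x^2\in\langle z\rangle\qquad\text{and}\qquad y^2\in\langle z,w\rangle .
\]
\begin{itemize}
\item If $\sigma(w)\ne1$, we may take $x=w$. Then $\langle y,u\rangle$ is $SD_{16}$ or $Q_{16}$, according as $y^2=1$ or $y^2=z$.
\item If $w\in\langle z\rangle$, then the pair $(\langle x,y,u\rangle,\langle x,y\rangle)$ is $(Q_8\times C_2,Q_8)$ or $(C_4\circ D_8,D_8)$.
\item If $\sigma(w)=1$ and $w\notin\langle z\rangle$, then $\langle x,y,u\rangle$ has order $32$. Up to the substitutions $y\mapsto xy$ and $u\mapsto ux$, there are five possibilities for $(x^2,y^2)$, namely $(z,1)$, $(z,z)$, $(z,w)$, $(1,1)$ and $(1,w)$.
\end{itemize}
The first case gives the two pairs of class three in \cite[Theorem B(iv)]{CJT2}. The other two cases account for the seven pairs of class two in \cite[Theorem B(iii)]{CJT2}.

\end{document}
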